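\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\1{{\bf 1}}
\def\sG{{\mathcal G}}
\def\sI{{\mathcal I}}
\def\sL{{\mathcal L}}
\def\sM{{\mathcal M}}
\def\sN{{\mathcal N}}
\def\eps{\varepsilon}

\begin{document}

\title[Time fractional equations with an arbitrary kernel]
{Tail probabilities of subordinators and time fractional equations with an arbitrary kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided estimates for the fundamental solution of $\partial_t^wu=\sL u$, with or without a Dirichlet boundary condition, for every admissible kernel $w$ and all $t>0$. No scaling, decay rate or smoothness is required of $w$, and the comparison constants do not depend on it. The near diagonal estimate has one term for each number of large jumps of the associated subordinator, up to a bound determined by the heat kernel of $\sL$. This bound cannot be lowered in general. The proof rests on estimates for $\P(S_r\ge t)$ with universal constants.
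\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Diffusion in a medium with traps is often described by giving the time derivative in the heat equation a memory. A general derivative of this kind is
\[
\partial_t^wu(t):=\frac{d}{dt}\int_0^tw(t-s)\big(u(s)-u(0)\big)\,ds,
\]
where the kernel is subject to the following condition.

\smallskip
\noindent{\bf (Ker.)} $w(s)=\nu((s,\infty))$ for an infinite measure $\nu$ on $(0,\infty)$ with $\int(1\wedge s)\,\nu(ds)<\infty$.
\smallskip

The choice $w(s)=s^{-b}/\Gamma(1-b)$, $0<b<1$, gives the Caputo derivative. Let $S$ be the driftless subordinator with L\'evy measure $\nu$, let $\phi(z)=\int(1-e^{-zs})\nu(ds)$ be its Laplace exponent, and put $E_t:=\inf\{r>0:S_r>t\}$. Chen \cite{Ch} showed that $\partial^w_tu=\sL u$ is solved by running the semigroup of $\sL$ up to the random time $E_t$. If that semigroup has a kernel $q(r,x,y)$, the fundamental solution is therefore
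\begin{equation}\label{e:p}
p(t,x,y):=\E\,q(E_t,x,y)=\int_0^\infty q(r,x,y)\,d_r\P(S_r\ge t).
\end{equation}

Chen, Kim, Kumagai and Wang \cite{CKKW} estimated $p$ from both sides when $\phi$ has weak scaling indices in $(0,1)$, using the tail bounds of \cite{JP,Mi}. Cho and Kim \cite{CK} allowed boundary conditions and treated three classes of kernels.
\begin{enumerate}
\item[(a)] If $w(t/2)\le cw(t)$ near $0$ or near $\infty$, they found sharp estimates in the corresponding range of $t$. For $\sL=\Delta^{\alpha/2}$ on $\R^d$, their near diagonal estimate is
\begin{equation}\label{e:onejump}
p(t,x,y)\asymp\phi(1/t)^{d/\alpha}+w(t)\int_{|x-y|^\alpha}^{1/\phi(1/t)}r^{-d/\alpha}\,dr .
\end{equation}
\item[(b)] If $w(t)\le c\exp(-\theta t^\beta)$ for $t\ge1$, where $\beta\le1$, they gave large time upper and lower bounds, which in general do not match.
\item[(c)] If $w$ is doubling near $0$ and vanishes in a bi-Lipschitz way at a finite point, they obtained two-sided estimates. In bounded sets the exponential rate of decay was left undetermined.
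\end{enumerate}
To our knowledge these are still the most general kernels for which such estimates are known. The related results in \cite{CKKW2,CK2,CKSV} assume scaling or regularity of $\nu$, those in \cite{WX} assume subexponential jumps, and \cite{Ve} concerns the Caputo derivative on hyperbolic space. The positive moments of $E_t$ are comparable to powers of $1/\phi(1/t)$ for every subordinator \cite{BJK}. Near the diagonal, however, \eqref{e:p} behaves like a negative moment, which is sensitive to the fine structure of $w$.

In this paper we estimate $p$ under {\bf (Ker.)} alone. Formula \eqref{e:onejump} expresses the principle that $S$ crosses the level $t$ early by making one large jump. It is false in general, even for $w(s)=s^{-1/2}e^{-s^2}$ (Example \ref{x:gauss}). We show that it is always enough to follow $\lfloor d/\alpha\rfloor$ jumps and to replace all the others by a deterministic quantity.

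\subsection{Settings}

Condition {\bf (Ker.)} is assumed throughout. Define
\[
\tau(t):=\frac{t}{\int_0^tw(s)\,ds},\qquad\sigma:=\tau^{-1}.
\]
The function $\tau$ is an increasing bijection of $(0,\infty)$, comparable to $1/\phi(1/t)$ with universal constants; see \eqref{e:tau}. For $u>0$, let $\mu_u$ be the probability measure on $(0,\infty)$ given by
\[
\mu_u((s,\infty))=1\wedge uw(s).
\]
Our estimates are written in terms of the convolution tails
\begin{equation}\label{e:Q}
Q_n(r,t):=\mu_{r/n}^{*n}\big([t-\sigma(r),\infty)\big),\quad n\ge1,\qquad Q_0(r,t):=\1_{\{r\ge\tau(t)\}}.
\end{equation}
For example, $Q_1(r,t)=1\wedge rw\big((t-\sigma(r))-\big)$ for $r<\tau(t)$. In bounded sets we also need the relaxation function $e_\lambda(t):=\E e^{-\lambda E_t}$, $\lambda>0$, which is determined by
\begin{equation}\label{e:el}
\int_0^\infty e^{-zt}e_\lambda(t)\,dt=\frac{\phi(z)}{z(\lambda+\phi(z))},\qquad z>0.
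\end{equation}
For the Caputo derivative it is a Mittag-Leffler function.

\smallskip
{\bf Notations}: We write $f\lesssim g$ if $f\le cg$ for a constant $c$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Both sides may be infinite. We write $\simeq$ in place of $\asymp$ when the constant $c$ inside an exponential may differ in the upper and the lower bound. Empty sums are $0$, empty products are $1$, and a zeroth convolution power is the unit mass at $0$. A function $f$ satisfies ${\bf WS}(a_1,a_2)$ if $(r'/r)^{a_1}\lesssim f(r')/f(r)\lesssim(r'/r)^{a_2}$ for $0<r\le r'$. For an open set $D$, $R_D$ is its diameter and $\delta_D(x)$ is the distance from $x$ to its complement. Numbered references to \cite{CK} are to the arXiv version of May 2019.

\subsection{Two toy models with explicit estimates}

Let $0<\alpha\le2$.

\smallskip
\noindent{\bf (A)} $\sL=\Delta^{\alpha/2}$ on $D=\R^d$. Put $\kappa=d/\alpha$.

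\noindent{\bf (B)} $\sL=\Delta^{\alpha/2}$ with the Dirichlet condition in a bounded connected $C^{1,1}$ open set $D\subset\R^d$, and $\lambda>0$ is the first eigenvalue of $-\sL$. Put $\kappa=1+d/\alpha$ and
\[
h(r,x,y)=\Big(1\wedge\frac{\delta_D(x)^\alpha}{r}\Big)^{1/2}\Big(1\wedge\frac{\delta_D(y)^\alpha}{r}\Big)^{1/2}r^{-d/\alpha}.
\]

\begin{thm}\label{t:toy}
In model {\bf (A)}, for all $t>0$ and $|x-y|^\alpha\le\tau(t)$,
\[
p(t,x,y)\asymp\tau(t)^{-d/\alpha}+\sum_{n=1}^{\lfloor d/\alpha\rfloor}\int_{|x-y|^\alpha}^{\tau(t)}\frac{Q_n(r,t)}{r^{1+d/\alpha}}\,dr,
\]
with constants depending only on $d$ and $\alpha$. If $d\ge\alpha$, there is a kernel for which the estimate fails when the last term of the sum is omitted.
\end{thm}

The sum can be evaluated for concrete kernels. Consider the following family.

\smallskip
\noindent{\bf (Exp.)} There are $\theta,\beta>0$ and $\eta\in\R$ such that $w(t)\asymp t^\eta\exp(-\theta t^\beta)$ for $t\ge1$.
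\smallskip

\noindent Let $N_\beta:=1$ if $\beta\le1$ and $N_\beta:=\lfloor\kappa\rfloor\vee1$ if $\beta>1$. Set
\[
\omega_n(t):=t^{n\eta+(n-1)\beta/2}\exp(-\theta n^{1-\beta}t^\beta),\qquad
\lambda_c:=\begin{cases}0,&\beta<1,\\ \theta\int_0^\infty e^{\theta s}w(s)\,ds,&\beta=1,\\ \infty,&\beta>1.\end{cases}
\]
Note that $\omega_1\asymp w$ on $[1,\infty)$.

\begin{thm}\label{t:exp}
Assume {\bf (Exp.)}. The following hold for all large $t$, with constants that may depend on $w$.

\noindent(i) In model {\bf (A)}, if $|x-y|^\alpha\le\tau(t)$, then
\[
p(t,x,y)\asymp t^{-d/\alpha}+\sum_{n=1}^{N_\beta}\omega_n(t)\int_{|x-y|^\alpha\wedge1}^1r^{n-1-d/\alpha}\,dr.
\]
(ii) In model {\bf (B)}, for all $x,y\in D$,
\[
p(t,x,y)\asymp e_\lambda(t)\,\delta_D(x)^{\alpha/2}\delta_D(y)^{\alpha/2}+\sum_{n=1}^{N_\beta}\omega_n(t)\int_{|x-y|^\alpha}^{R_D^\alpha}r^{n-1}h(r,x,y)\,dr.
\]
If $\lambda>\lambda_c$, then $e_\lambda(t)\asymp w(t)$. If $\lambda<\lambda_c$, then $e_\lambda(t)\asymp e^{-\theta_\lambda t}$, where $\theta_\lambda>0$ solves
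\begin{equation}\label{e:cramer}
\theta_\lambda\int_0^\infty e^{\theta_\lambda s}w(s)\,ds=\lambda .
\end{equation}
\end{thm}

\subsection{General results}

We begin with the subordinator. Put $Q:=\sum_{n\ge0}2^{-n}Q_n$ and
\[
F(r,t):=\sup\bigg\{\prod_{i=1}^n\Big(1\wedge\frac{rw(s_i-)}{n}\Big):\ n\ge0,\ s_i>0,\ \sum_{i=1}^ns_i\ge t-\sigma(r)\bigg\}.
\]

\begin{thm}\label{t:tail}
For all $r,t>0$ and $K>1$,
\begin{equation}\label{e:tail}
\frac14\sup_{n\ge0}Q_n(r/5,t)\le\P(S_r\ge t)\le\sum_{n=0}^\infty\Big(\frac eK\Big)^nQ_n(Kr,t).
\end{equation}
In particular, $\frac18Q(r/5,t)\le\P(S_r\ge t)\le Q(6r,t)$. Moreover, for every $\eps\in(0,1)$,
\begin{equation}\label{e:F}
\tfrac14F(r/5,t)\le\P(S_r\ge t)\le2F(6r/\eps,t)^{1-\eps}.
\end{equation}
\end{thm}

With a finer choice of the shift $\sigma(r)$, the dilation of $r$ can be taken arbitrarily close to $1$ (Proposition \ref{p:tail}). Separating the largest summands from the rest is a classical device for sums of arbitrary independent variables; see \cite{HK,HM}. In particular, Hahn and Klass \cite{HK} place the tail of an i.i.d.\ sum between constant multiples of an explicit function and of its square. In \eqref{e:F} the exponents differ only by $\eps$, at the price of dilating time.

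We now describe the heat kernels, following \cite[Definition 1.11]{CK}. Let $D$ be an open subset of a metric measure space with metric $\rho$. Let $V(x,\cdot)$, $x\in D$, be positive functions satisfying ${\bf WS}(d_1,d_2)$ uniformly in $x$. Let $\Phi$ be an increasing bijection of $[0,\infty)$ satisfying ${\bf WS}(\alpha_1,\alpha_2)$, and let $\Psi\ge\Phi$ be non-decreasing. All four indices are positive. For $\gamma\in[0,1)$ and $k\in\{1,2\}$, put
\begin{gather*}
a_1^\gamma(r,x,y):=\Big(1\wedge\frac{\Phi(\delta_D(x))}r\Big)^\gamma\Big(1\wedge\frac{\Phi(\delta_D(y))}r\Big)^\gamma,\qquad a_2^\gamma(r,x,y):=a_1^\gamma(r\wedge1,x,y),\\
h(r,x,y):=\frac{a_k^\gamma(r,x,y)}{V(x,\Phi^{-1}(r))},\qquad\kappa:=\frac{d_2}{\alpha_1}+2\gamma .
\end{gather*}
If $\alpha_1>1$, let $\sM(r,l)>0$ satisfy $r/\sM(r,l)\asymp\Phi(l/\sM(r,l))$. With $l=\rho(x,y)$, set
\[
q^j(r,x,y):=h(r,x,y)\wedge\frac{r\,a_k^\gamma(r,x,y)}{\Psi(l)V(x,l)},\qquad q^d_c(r,x,y):=h(r,x,y)e^{-c\sM(r,l)}.
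\]
Both functions equal $h$ when $l=0$.

\begin{defn}\label{d:HK}
Let $\lambda\ge0$. Consider the estimates
\[
{\bf HK}_J:\ q\asymp q^j\ \text{ with }\Psi=\Phi;\qquad{\bf HK}_D:\ q\simeq q^d_c;\qquad{\bf HK}_M:\ q\simeq q^j+q_c^d,
\]
where $\alpha_1>1$ in the last two. If $\lambda=0$, the estimate is required for all $r>0$ and $x,y\in D$. If $\lambda>0$, it is required for $r\le1$, and we require in addition that $0<R_D<\infty$, $k=1$, and $q(r,x,y)\asymp e^{-\lambda r}a_1^\gamma(1,x,y)$ for $r\ge1$.
\end{defn}

From now on $q$ satisfies one of these estimates. Fix an integer $N\ge\lfloor\kappa\rfloor$ and define
\[
\sI(t,x,y;B):=\sum_{n=1}^N\int_{\Phi(\rho(x,y))}^BQ_n(r,t)\,h(r,x,y)\,\frac{dr}r .
\]
If $\lambda>0$, let $T_D:=\sigma(2\Phi(R_D))$. The next two theorems are our main results. Together they cover all $t>0$ and $x,y\in D$, and \emph{their constants do not depend on $w$}.

\begin{thm}\label{t:main}
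Suppose that $\lambda=0$ and $t>0$, or that $\lambda>0$ and $0<t\le T_D$. Let $x,y\in D$ and $l=\rho(x,y)$.

\noindent(i) (Near diagonal estimates) If $\Phi(l)\le\tau(t)$, then
\[
p(t,x,y)\asymp h(\tau(t),x,y)+\sI(t,x,y;\tau(t)).
\]
(ii) (Off diagonal estimates) If $\Phi(l)>\tau(t)$, let $\sN\ge1$ be any solution of $\tau(t/\sN)=\Phi(l/\sN)$, and put
\[
p^j:=\frac{\tau(t)\,a_k^\gamma(\tau(t),x,y)}{\Psi(l)V(x,l)},\qquad p^d_c:=h(\tau(t),x,y)\,e^{-c\sN}.
\]
Then $p(t,x,y)\asymp p^j$ under ${\bf HK}_J$, $p(t,x,y)\simeq p^d_c$ under ${\bf HK}_D$, and $p(t,x,y)\simeq p^j+p^d_c$ under ${\bf HK}_M$.
\end{thm}

\begin{thm}\label{t:bdd}
Suppose that $\lambda>0$. For all $t\ge T_D$ and $x,y\in D$,
\[
p(t,x,y)\asymp e_\lambda(t)\,a_1^\gamma(1,x,y)+\sI(t,x,y;\Phi(R_D)).
\]
\end{thm}

The following corollary tells exactly when the estimate of \cite[Theorem 1.14(ii)]{CK} is valid. It also identifies the rate in \cite[Theorem 1.17(ii)(b)]{CK}.

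\begin{cor}\label{c:bdd}
Suppose that $\lambda>0$, and let $\sG(x,y):=\int_{\Phi(\rho(x,y))}^{2\Phi(R_D)}h(r,x,y)\,dr$.

\noindent(i) On $[T_D,\infty)\times D\times D$ we have $w(t)\sG(x,y)\lesssim p(t,x,y)\lesssim e_\lambda(t)\sG(x,y)$. The estimate $p\asymp w\sG$ holds on this set if and only if $e_\lambda\lesssim w$ on $[T_D,\infty)$.

\noindent(ii) If $w$ has bounded support, then $p(t,x,y)\asymp e^{-\theta_\lambda t}a_1^\gamma(1,x,y)$ for all large $t$, where $\theta_\lambda$ solves \eqref{e:cramer}. Here the constants may depend on $w$.
\end{cor}

\begin{remark}
(1) Take $N\ge1$, and suppose that $w(t/(3N))\le Cw(t)$ for the given $t$. By \eqref{e:Qsimple} below, $\sum_{n=1}^NQ_n(r,t)\asymp rw(t)$ for $r\le\tau(t)/2$. Theorem \ref{t:main}(i) then becomes
\[
p(t,x,y)\asymp h(\tau(t),x,y)+w(t)\int_{\Phi(l)}^{\tau(t)}h(r,x,y)\,dr .
\]
Thus Theorem \ref{t:main} contains \cite[Theorems 1.13 and 1.14(i)]{CK}. For Caputo derivatives, the constants obtained in this way are uniform in the order $b\in(0,1)$.

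(2) For a general kernel we do not reduce the scalar function $e_\lambda$ to elementary terms. It can have three different kinds of behavior for a single $w$; see Example \ref{x:temp}.
\end{remark}

\section{Estimates for Subordinators}

\subsection{General estimates}

We have $1/\tau(t)=t^{-1}\int_0^tw(s)\,ds=\int(1\wedge s/t)\,\nu(ds)$. This is continuous in $t$ and decreases strictly from $\infty$ to $0$. Since $\frac35(1\wedge u)\le1-e^{-u}\le1\wedge u$,
\begin{equation}\label{e:tau}
\frac3{5\tau(t)}\le\phi(1/t)\le\frac1{\tau(t)},\qquad\tau(t)w(t)\le1,\qquad\sigma(r)=r\int_0^{\sigma(r)}w(s)\,ds.
\end{equation}
Also, $\tau(t)/t$ is non-increasing. Hence $r\le\tau(t)/2$ implies $\sigma(r)\le t/2$. If $n$ numbers have sum at least $t/2$, then one of them exceeds $t/(3n)$. It follows that
\begin{equation}\label{e:Qsimple}
Q_1(r,t)\ge rw(t)\quad\text{and}\quad Q_n(r,t)\le rw\big(t/(3n)\big)\qquad\text{for }r\le\tau(t)/2,\ n\ge1.
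\end{equation}

When $t$ is fixed, we write $\tau=\tau(t)$ and $G(r):=\P(S_r\ge t)$. Since $S$ is right continuous and strictly increasing, $G(r)=\P(E_t\le r)$. The next lemma uses only standard arguments. Part (ii) takes the place of the lower tail estimates of \cite{JP} used in \cite{CKKW,CK}.

\begin{lemma}\label{l:basic}
(i) $G(r)\le r/\tau$ and $1-G(r)\le\exp(1-3r/(5\tau))$. In particular, $G(3\tau)\ge1/2$.

\noindent(ii) For $m\in\N$, put $\tau_m:=m\tau(t/m)$. Then $\tau\le\tau_m\le m\tau$,
\[
\P(E_t>4\tau_m)\le e^{-m}\qquad\text{and}\qquad\P(\tau_m/2<E_t\le4\tau_m)\ge2^{-m-2}.
\]
(iii) $G(2r)-G(r)\ge G(r)/2$ for $r\le\tau/2$, and $G(r)\le8(r/u)G(u)$ for $r\le u\le\tau$.
\end{lemma}

\begin{proof}
(i) The function $s\mapsto1\wedge(s/t)$ is subadditive, so
\[
G(r)\le\E\sum_{u\le r}\big(1\wedge(S_u-S_{u-})/t\big)=r/\tau.
\]
Markov's inequality gives $\P(S_r<t)\le e^{zt-r\phi(z)}$ for $z>0$. Take $z=1/t$ and use \eqref{e:tau}.

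(ii) The bounds on $\tau_m$ follow from the monotonicity of $\tau(t)$ and $\tau(t)/t$. Taking $z=m/t$ above gives $\P(S_{4\tau_m}<t)\le e^{m-12m/5}\le e^{-m}$. Next, divide $[0,\tau_m/2]$ into $m$ equal intervals and apply (i) at the level $t/m$:
\[
\P(E_t>\tau_m/2)\ge\P\big(S_{\tau(t/m)/2}<t/m\big)^m\ge2^{-m}.
\]
Finally, $2^{-m}-e^{-m}\ge2^{-m-2}$.

(iii) For $r'\le\tau/2$, part (i) gives
\[
G(r'+r)-G(r')\ge\P(S_{r'}<t,\ S_{r'+r}-S_{r'}\ge t)\ge G(r)/2.
\]
The first claim is the case $r'=r$. The second is trivial if $r>u/2$. Otherwise, let $j=\lfloor u/(2r)\rfloor\ge u/(4r)$ and sum over $r'=0,r,\dots,(j-1)r$ to get $G(u)\ge jG(r)/2$.
\end{proof}

\subsection{Tail probability estimates}

Let $g(v):=\inf\{s>0:w(s)\le v\}$ for $v>0$. Then $g(v)>s$ if and only if $v<w(s)$. Hence $g$ maps Lebesgue measure to $\nu$, and $g(U/u)$ has law $\mu_u$ when $U$ is uniform on $(0,1)$. Let $\xi_1<\xi_2<\cdots$ be the points of a Poisson process of rate one, and let $\xi_0=0$. The mapping theorem gives the Ferguson--Klass representation \cite{FK}
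\begin{equation}\label{e:FK}
S_r\overset{d}{=}\sum_{i\ge1}g(\xi_i/r),
\end{equation}
a standard tool for studying the largest jumps of a subordinator (see, e.g., \cite{KM}). For $n\ge0$, define
\[
\sigma_n(r):=\sum_{i>n}g(i/r),\qquad Q_n^*(r,t):=\mu_{r/n}^{*n}\big([t-\sigma_n(r),\infty)\big).
\]
By \eqref{e:tau}, $rw(s)\le1$ for $s\ge\sigma(r)$. Therefore
\begin{equation}\label{e:shift}
\sigma_n(r)\le\int_0^\infty\#\{i\ge1:i<rw(s)\}\,ds\le r\int_0^{\sigma(r)}w(s)\,ds=\sigma(r),
\end{equation}
and so $Q_n^*\le Q_n$.

\begin{prop}\label{p:tail}
For each $K>1$ there is $c_K>0$, depending only on $K$, such that for all $r,t>0$,
\[
c_K\sup_{n\ge0}Q_n^*(r/K,t)\le\P(S_r\ge t)\le\sum_{n=0}^\infty\Big(\frac{e^{1-1/K}}K\Big)^nQ^*_n(Kr,t).
\]
\end{prop}

Note that $e^{1-1/K}<K$ for every $K>1$.

\begin{proof}
Let $L:=\max\{n\ge0:\xi_n\le n/K\}$, which is a.s.\ finite by the law of large numbers. On $\{L=n\}$ we have $\xi_i>i/K$ for all $i>n$. Thus exactly $n$ points lie in $[0,n/K]$, and the terms with $i>n$ in \eqref{e:FK} add up to at most $\sigma_n(Kr)$. Hence
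\[
\P(S_r\ge t)\le\sum_{n\ge0}\P\Big(\xi_n\le n/K<\xi_{n+1},\ \sum_{i=1}^ng(\xi_i/r)\ge t-\sigma_n(Kr)\Big).
\]
The event $\{\xi_n\le n/K<\xi_{n+1}\}$ has probability $e^{-n/K}(n/K)^n/n!\le(e^{1-1/K}/K)^n$. Given this event, the first $n$ points are distributed as the rearrangement of $nU_1/K,\dots,nU_n/K$, with $U_i$ independent and uniform on $(0,1)$. Since $g(nU_i/(Kr))$ has law $\mu_{Kr/n}$, the upper bound follows.

For the lower bound, apply \eqref{e:FK} to $S_{Kr}$. By Markov's inequality for $\xi_n$, the interval $[0,Kn]$ contains at least $n$ points with probability at least $1-1/K$. Given their number, these points contribute independent terms with law $\mu_{r/n}$. The remaining points are $Kn+\xi_j'$, where $(\xi'_j)$ is an independent copy of $(\xi_j)$. On the event $\{\xi'_j\le Kj\text{ for all }j\}$ they contribute at least $\sum_{j\ge1}g((n+j)/r)=\sigma_n(r)$. This event has a probability $c_K'>0$, because the random walk $\xi_j'-Kj$ has negative drift. Hence $\P(S_{Kr}\ge t)\ge(1-1/K)c_K'Q_n^*(r,t)$.
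\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tail}]
The upper bound in \eqref{e:tail} follows from Proposition \ref{p:tail} and \eqref{e:shift}.

Let $n\ge1$. The measure $(n/r)\mu_{r/n}$ has tail $w\wedge(n/r)$. It is dominated by $\nu$, since $(w-n/r)^+$ is non-increasing. Thus $S$ dominates a compound Poisson process with rate $n/r$ and jump law $\mu_{r/n}$. The time of its $n$-th jump has mean $r$, so it is at most $2r$ with probability at least $1/2$. Consequently,
\[
\P\big(S_{2r}\ge t-\sigma(r)\big)\ge Q_n(r,t)/2,
\]
and this also holds for $n=0$. Lemma \ref{l:basic}(i), at the level $\sigma(r)$, gives $\P(S_{5r}-S_{2r}\ge\sigma(r))\ge1/2$. By independence,
\begin{equation}\label{e:QG}
Q_n(r,t)\le4\,\P(S_{5r}\ge t),\qquad n\ge0.
\end{equation}
This proves \eqref{e:tail}. The bounds in terms of $Q$ follow because $e/6<1/2$.

Put $X_i=g(nU_i/r)$. Since $\P(X_i\ge s)=1\wedge(rw(s-)/n)$, we have $F\le\sup_nQ_n$, which gives the lower bound in \eqref{e:F}. On the other hand, $U_i\le1\wedge(rw(X_i-)/n)$. So $\sum_{i\le n}X_i\ge t-\sigma(r)$ implies $\prod_{i\le n}U_i\le F(r,t)$. As $\E U_i^{\eps-1}=1/\eps$, Markov's inequality yields $Q_n(r,t)\le\eps^{-n}F(r,t)^{1-\eps}$. Now use \eqref{e:tail} with $K=6/\eps$.
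\end{proof}

Inserting \eqref{e:QG} into the terms $n>N$ of \eqref{e:tail}, we obtain the inequality on which the main theorems rest:
\begin{equation}\label{e:key}
G(r)\le\sum_{n=0}^NQ_n(Kr,t)+8\Big(\frac eK\Big)^{N+1}G(5Kr),\qquad K\ge6.
\end{equation}

\subsection{Estimates for rapidly decaying kernels}

This subsection is used only for Theorem \ref{t:exp} and Corollary \ref{c:bdd}(ii). Its constants may depend on $w$. The first lemma is a form of Cram\'er's classical estimate (cf.\ \cite{BD}).

\begin{lemma}\label{l:cramer}
If $\theta_\lambda>0$ solves \eqref{e:cramer} and $\int_0^\infty se^{\theta_\lambda s}w(s)\,ds<\infty$, then $e_\lambda(t)\asymp e^{-\theta_\lambda t}$ for $t>0$.
\end{lemma}

\begin{proof}
Equation \eqref{e:cramer} says that $\int(e^{\theta_\lambda s}-1)\nu(ds)=\lambda$. So $\exp(\theta_\lambda S_r-\lambda r)$ is a martingale. Under the associated measure $\widetilde\P$, the process $S$ is a subordinator with L\'evy measure $e^{\theta_\lambda s}\nu(ds)$, whose tail $\widetilde w$ is integrable. Changing measure at the stopping time $E_t$ gives
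\[
e_\lambda(t)=e^{-\theta_\lambda t}\,\widetilde\E\exp\big(-\theta_\lambda(S_{E_t}-t)\big)\le e^{-\theta_\lambda t}.
\]
Let $\widetilde U$ be the potential measure of $S$ under $\widetilde\P$. By the compensation formula,
\[
\widetilde\P(S_{E_t}>t+A)=\int_{[0,t]}\widetilde w(t+A-s)\,\widetilde U(ds)\le\widetilde U([0,1])\sum_{j\ge0}\widetilde w(A+j).
\]
For large $A$ this is at most $1/2$ for all $t$, which gives the lower bound.
\end{proof}

We write $\overline\mu(s)=\mu((s,\infty))$ for a finite measure $\mu$. We will repeatedly use the fact that an inequality $\overline\mu\le C\overline{\mu'}$ on $\R$ is preserved when $\mu$ and $\mu'$ are convolved with the same measure. Under {\bf (Exp.)}, let $\theta_*$ be $0$, $\theta$ or $\infty$ according as $\beta<1$, $\beta=1$ or $\beta>1$. Observe that $\lambda_c<\infty$ exactly when $\beta<1$, or $\beta=1$ and $\eta<-1$.

\begin{lemma}\label{l:heavy}
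Assume {\bf (Exp.)} and $\lambda_c<\infty$. For every $\eps>0$, we have $\P(S_r\ge t)\lesssim e^{(\lambda_c+2\eps)r}w(t)$ for all $r>0$ and $t\ge1$.
\end{lemma}

\begin{proof}
The assumptions imply that $\int_{(1,\infty)}e^{\theta\beta s^\beta}\nu(ds)<\infty$ and $w(s)^2/w(2s)\to0$ as $s\to\infty$. Let $\nu_A$ be the restriction of $\nu$ to $(A,\infty)$, where $A\ge1$. For $s\le t/2$ we have $t^\beta-(t-s)^\beta\le\beta s^\beta$. Hence, for $t>2A$,
\[
\overline{\nu_A^{*2}}(t)\le2\int_{(A,t/2]}w(t-s)\,\nu(ds)+w(t/2)^2\le cw(t)\int_{(A,\infty)}e^{\theta\beta s^\beta}\nu(ds)+w(t/2)^2 .
\]
For $t\le2A$ we have $\overline{\nu_A^{*2}}(t)\le w(A)^2$ and $\overline{\nu_A}(t)\ge w(2A)$. So we can fix $A$ such that $\overline{\nu_A^{*2}}\le\eps\,\overline{\nu_A}$ on $\R$. By induction, $\overline{\nu_A^{*n}}\le\eps^{n-1}\overline{\nu_A}$.

Write $S=Y+Z$, where $Y$ is the sum of the jumps larger than $A$. Summing over the number of these jumps gives $\P(Y_r\ge u)\lesssim e^{\eps r}w(u\vee1)$ for all $u\in\R$. Choose $z>\theta_*$ such that $\int_{(0,A]}(e^{zs}-1)\nu(ds)\le\lambda_c+\eps$. By {\bf (Exp.)}, $w((t-s)\vee1)\lesssim e^{zs}w(t)$ for $s\ge0$ and $t\ge1$. Conditioning on $Z_r$, we get
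\[
\P(S_r\ge t)\lesssim e^{\eps r}w(t)\,\E e^{zZ_r}\le e^{(\lambda_c+2\eps)r}w(t).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:exp}
Assume {\bf (Exp.)}. Let $N=\lfloor\kappa\rfloor\vee1$, fix $B>0$, and put
\[
\Sigma(r,t):=\sum_{n=1}^NQ_n(r,t),\qquad\Omega(r,t):=\sum_{n=1}^{N_\beta}r^n\omega_n(t).
\]
The following hold for all large $t$.

\noindent(i) If $\lambda_c<\infty$, then $\Sigma\asymp\Omega$ for $r\le B$.

\noindent(ii) If $\lambda_c=\infty$, then there is $A>0$ such that $\Sigma\asymp\Omega$ for $r\le t^{-A}$. Moreover, for each $\theta'<\theta_*$, we have $\Sigma+\Omega\lesssim e^{-\theta't}$ for $r\le B$.
\end{lemma}

\begin{proof}
(i) Let $t$ be so large that $5B\le\tau(t)$. By \eqref{e:QG} and Lemmas \ref{l:basic}(iii) and \ref{l:heavy}, $Q_n(r,t)\lesssim rG(5B)\lesssim rw(t)$. The lower bound is in \eqref{e:Qsimple}.

(ii) Let $W_n:=\overline{\mu_1^{*n}}$, $r\le B$ and $1\le n\le N$. Since $\overline{\mu_{r/n}}\gtrsim r\,\overline{\mu_1}$, we have $Q_n(r,t)\gtrsim r^nW_n(t)$.

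For the upper bound, let $\eps\in(0,1]$. The restriction of $\mu_{r/n}$ to $(1,\infty)$ has tail at most $cr\,\overline{\mu_1}$, and $\mu_{r/n}((\eps,1])\le rw(\eps)\lesssim r/\eps$. Split the event defining $Q_n$ according to the number $j$ of summands larger than $1$, and according to whether some summand lies in $(\eps,1]$. For large $t$ we must have $j\ge1$, and so
\begin{equation}\label{e:split}
Q_n(r,t)\lesssim\sum_{j=1}^nr^jW_j(t-\sigma(r)-n\eps)+\frac1\eps\sum_{j=1}^{n-1}r^{j+1}W_j(t-\sigma(r)-n).
\end{equation}

Suppose that $\beta=1$. Comparing $\mu_1$ with a gamma distribution of rate $\theta$ shows that $W_j(t)\lesssim t^Aw(t)$ for $j\le N$ and some $A>0$. With $\eps=1$, \eqref{e:split} gives $Q_n(r,t)\lesssim(r+r^2t^A)w(t)$. Both claims follow.

Suppose that $\beta>1$. We use the following result, which goes back to Rootz\'en; see \cite[Section 3]{AHLT}. If a distribution has a density asymptotic to a constant multiple of $t^{\eta+\beta-1}e^{-\theta t^\beta}$, then the tail of its $n$-th convolution power is asymptotic to a constant multiple of $\omega_n(t)$. Comparing $\mu_1$ with such a distribution, we get $W_n\asymp\omega_n$ on $[1,\infty)$. The second claim now follows from \eqref{e:split} with $\eps=1$. For the first, take $A=\beta$ and $\eps=t^{-\beta}$. If $r\le\eps$, then $\sigma(r)\le\sigma(1)\eps$. For each fixed $c$ we have $\omega_j(t-c\eps)\asymp\omega_j(t)$ and $t^\beta\omega_j(t-c)\lesssim\omega_{j+1}(t)$, the latter because $j^{1-\beta}>(j+1)^{1-\beta}$. Hence \eqref{e:split} gives $Q_n\lesssim\Omega$.
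\end{proof}

\section{Properties of the Estimates ${\bf HK}_J$, ${\bf HK}_D$ and ${\bf HK}_M$}

Fix $x,y\in D$ and drop them from the notation. Put $l=\rho(x,y)$, $R=\Phi(l)$ and $a(r)=a_k^\gamma(r,x,y)$. All constants are independent of $x$ and $y$. The function $a(r)$ is non-increasing, and $r^{2\gamma}a(r)$ is non-decreasing. By the scaling of $V$ and $\Phi$, there is $C_h\ge1$ such that
\begin{equation}\label{e:h}
C_h^{-1}h(r')\le h(r)\le C_h(r'/r)^\kappa h(r'),\qquad0<r\le r'.
\end{equation}

Suppose that $\alpha_1>1$ and $l>0$, and let $\psi(m):=m\Phi(l/m)$. Then $\psi(1)=R$, $\psi(\sM(r,l))\asymp r$, and
\begin{equation}\label{e:psi}
(m'/m)^{\alpha_1-1}\lesssim\psi(m)/\psi(m')\lesssim(m'/m)^{\alpha_2-1},\qquad0<m\le m'.
\end{equation}
Apply \eqref{e:psi} to the pair $m$, $\sM(r,l)$, taken in increasing order. For each fixed $C\ge1$ we obtain
\begin{equation}\label{e:M}
\begin{aligned}
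\sM(r,l)&\lesssim m&&\text{if }r\ge\psi(m)/C,\\
\sM(r,l)&\gtrsim m\big(\psi(m)/r\big)^{1/(\alpha_2-1)}&&\text{if }r\le C\psi(m).
\end{aligned}
\end{equation}

\begin{lemma}\label{l:q}
(i) If $\lambda=0$, then
\begin{equation}\label{e:q}
q(r)\asymp h(r)\ \text{ for }r\ge R/2,\qquad q(r)\lesssim h(R)(r/R)^{1-2\gamma}\ \text{ for }0<r\le R.
\end{equation}
(ii) If $\lambda>0$, then the upper bounds in Definition \ref{d:HK} for $\lambda=0$, and those in \eqref{e:q}, still hold with no further restriction on $r$. The lower bounds hold for $r$ in any fixed bounded interval. Moreover, $h(\Phi(R_D))\asymp a(1)$, and $q(r)\asymp e^{-\lambda r}a(1)$ for $r\ge\Phi(R_D)$.
\end{lemma}

\begin{proof}
(i) We always have $q^j\vee q_c^d\le h$. Let $r\ge R/2$. Then $q^j\asymp h$ if $\Psi=\Phi$, and $q^d_c\asymp h$ by \eqref{e:M} with $m=1$. Now let $r\le R$. Since $\Psi\ge\Phi$ and $a(r)\le(R/r)^{2\gamma}a(R)$, we have $q^j(r)\le h(R)(r/R)^{1-2\gamma}$. By \eqref{e:h} and \eqref{e:M},
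\[
q_c^d(r)\lesssim h(R)(R/r)^\kappa\exp\big(-c_1(R/r)^{1/(\alpha_2-1)}\big)\lesssim h(R)(r/R)^{1-2\gamma}.
\]

(ii) Comparing the two estimates for $q(1,x,x)$ gives $V(x,\Phi^{-1}(1))\asymp1$. Hence $h(r)\asymp a(1)$ on compact subsets of $(0,\infty)$. Since $l\le R_D$, we also have $\Psi(l)V(x,l)\lesssim1$, and $\sM(r,l)\lesssim1$ for $r\ge1$. So $q^j$ and $q^d_c$ are comparable to $h$ on $[1,\infty)$. There $q(r)\asymp e^{-\lambda r}h(1)\lesssim h(r)$ by \eqref{e:h}, and the reverse inequality holds for bounded $r$. Together with the proof of (i), this gives all the assertions.
\end{proof}

\section{Proof of Main Theorems}

We keep the notation of Sections 2 and 3, and write $\sI(B)=\sI(t,x,y;B)$. Until the end of the proof of Theorem \ref{t:bdd}, no constant depends on $w$ or $t$.

\begin{prop}\label{p:main}
Let $B>0$ satisfy $R\le B\le\tau$. If $\lambda>0$, assume also that $B\le2\Phi(R_D)$. Put $P:=\E[q(E_t);E_t\le B]$ and $H:=h(B)G(5B)$. Then
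\[
P+H\asymp\sI(B)+H.
\]
\end{prop}

\begin{proof}
Let $J(u):=\int_u^Bh(r)G(r)\,dr/r$. We compare both sides with $J(R)+H$. By \eqref{e:h} and the monotonicity of $G$, for each fixed $C\ge1$,
\begin{equation}\label{e:block}
h(u)G(u)\lesssim\int_u^{2u}h(r)G(r)\frac{dr}r,\qquad\int_{B/C}^{5B}h(r)G(r)\frac{dr}r\lesssim H.
\end{equation}

\noindent{\it Step 1: $P+H\asymp J(R)+H$.} Let $B_j=2^{-j}B$. By Lemma \ref{l:q} and \eqref{e:block},
\[
\E[q(E_t);R<E_t\le B]\lesssim\sum_{j\ge0:\,B_j>R}h(B_j)G(B_j)\lesssim J(R)+H.
\]
If $R=0$, the event $\{E_t\le R\}$ is null. If $R>0$, Lemmas \ref{l:q} and \ref{l:basic}(iii) give
\[
\E[q(E_t);E_t\le R]\lesssim h(R)\sum_{j\ge0}2^{-j(1-2\gamma)}G(2^{-j}R)\lesssim h(R)G(R)\sum_{j\ge0}2^{-j(2-2\gamma)}.
\]
The last series converges because $\gamma<1$. By \eqref{e:block}, we conclude that $P\lesssim J(R)+H$.

Conversely, if $R\ge B/2$, then $J(R)\lesssim H$. If $R<B/2$, then Lemma \ref{l:basic}(iii) and Fubini's theorem give
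\[
\int_R^{B/2}h(r)G(r)\frac{dr}r\le2\int_R^{B/2}h(r)\,\P(r<E_t\le2r)\frac{dr}r\lesssim\E[h(E_t);R<E_t\le B]\lesssim P.
\]
Hence $J(R)\lesssim P+H$.

\smallskip
\noindent{\it Step 2: $\sI(B)\lesssim J(R)+H$.} By \eqref{e:QG}, \eqref{e:h} and \eqref{e:block},
\[
\sI(B)\le4N\int_R^Bh(r)G(5r)\frac{dr}r\lesssim\int_{5R}^{5B}h(r)G(r)\frac{dr}r\lesssim J(R)+H.
\]

\noindent{\it Step 3: $J(R)\lesssim\sI(B)+H$.} Since $N+1>\kappa$, we can fix $K\ge6$ such that
\[
8(e/K)^{N+1}C_h(5K)^\kappa\le1/2.
\]
Put $B'=B/(5K)$. By \eqref{e:block} we may assume that $R<B'$. Let $R<u<B'$. For $r\le B'$ we have $Kr<\tau$, and so $Q_0(Kr,t)=0$. Multiply \eqref{e:key} by $h(r)/r$ and integrate over $(u,B')$. In the terms containing $Q_n$, use $h(r)\le C_hK^\kappa h(Kr)$. In the last term, use $h(r)\le C_h(5K)^\kappa h(5Kr)$. After changing variables we get
\[
\int_u^{B'}h(r)G(r)\frac{dr}r\le C_hK^\kappa\,\sI(B)+\frac12J(u).
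\]
The integral over $(B',B)$ is at most $cH$. Since $u>0$, the quantity $J(u)$ is finite, and we may subtract $J(u)/2$ from both sides. Thus $J(u)\lesssim\sI(B)+H$. Now let $u\downarrow R$.
\end{proof}

\subsection{Near diagonal estimates}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
If $\lambda>0$, then $\tau\le2\Phi(R_D)$. So Lemma \ref{l:q} applies for $r\le4\tau$ in all cases. By that lemma and \eqref{e:h}, $\E[q(E_t);E_t>\tau]\lesssim h(\tau)$. By Lemma \ref{l:basic}(ii) with $m=1$,
\[
p(t,x,y)\ge\E[q(E_t);\tau/2<E_t\le4\tau]\gtrsim h(\tau).
\]
Therefore $p(t,x,y)\asymp\E[q(E_t);E_t\le\tau]+h(\tau)$. Apply Proposition \ref{p:main} with $B=\tau$, noting that $G(5\tau)\ge1/2$.
\end{proof}

\subsection{Off diagonal estimates}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
It suffices to show that $\E q^j(E_t)\asymp p^j$ and $\E q_c^d(E_t)\simeq p_c^d$. Our lower bounds use only times $r\lesssim R$. By Lemma \ref{l:q}(ii), the argument therefore also covers $\lambda>0$.

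\smallskip
\noindent{\it The jump part.} We have $ra(r)\le\tau a(\tau)\big((r/\tau)^{1-2\gamma}+r/\tau\big)$ for all $r>0$. Since $1-2\gamma>-1$, Lemma \ref{l:basic}(i) bounds $\E[(E_t/\tau)^{1-2\gamma}+E_t/\tau]$ by a constant depending only on $\gamma$. Hence $\E q^j(E_t)\lesssim p^j$. Since $\tau<R\le\Psi(l)$, we have $q^j(r)\asymp p^j$ for $r\in(\tau/2,4\tau]$. The lower bound follows from Lemma \ref{l:basic}(ii) with $m=1$.

\smallskip
\noindent{\it The diffusion part.} The function $m\mapsto m\tau(t/m)$ is continuous and non-decreasing, and it is smaller than $\psi$ at $m=1$. By \eqref{e:psi}, $\psi(m)\to0$ as $m\to\infty$. So a solution $\sN\ge1$ exists. Let $m=\lceil\sN\rceil$. Then $\tau_m\asymp\psi(m)\lesssim R$.

If $r\le4\tau_m$, then \eqref{e:h} and \eqref{e:M} give
\[
q_c^d(r)\lesssim h(\tau_m)(\tau_m/r)^\kappa\exp\big(-c_1m(\tau_m/r)^{1/(\alpha_2-1)}\big)\lesssim h(\tau)e^{-c_2m}.
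\]
If $r>4\tau_m$, then $q_c^d(r)\lesssim h(\tau)$. Since $\P(E_t>4\tau_m)\le e^{-m}$, the upper bound follows.

For $r\in(\tau_m/2,4\tau_m]$ we have $\sM(r,l)\lesssim m$ and $h(r)\gtrsim m^{-\kappa}h(\tau)$. By Lemma \ref{l:basic}(ii),
\[
\E[q_c^d(E_t);\tau_m/2<E_t\le4\tau_m]\gtrsim h(\tau)\,m^{-\kappa}e^{-c_3m}2^{-m}\gtrsim h(\tau)e^{-c_4\sN}.\qedhere
\]
\end{proof}

\subsection{Large time in bounded sets}

\begin{proof}[Proof of Theorem \ref{t:bdd}]
Let $B=\Phi(R_D)$, so that $R\le B\le\tau/2$. By Lemma \ref{l:basic}(iii),
\[
\E[e^{-\lambda E_t};E_t\le B]\le G(B)\le2\,\P(B<E_t\le2B)\le2e^{2\lambda B}\,\E[e^{-\lambda E_t};E_t>B].
\]
Together with Lemma \ref{l:q}(ii), this gives $\E[q(E_t);E_t>B]\asymp a(1)e_\lambda(t)$. Moreover, $G(5B)\le e^{5\lambda B}e_\lambda(t)$, so $H\lesssim a(1)e_\lambda(t)$. Proposition \ref{p:main} now yields
\[
p(t,x,y)\asymp P+H+a(1)e_\lambda(t)\asymp\sI(B)+a(1)e_\lambda(t).\qedhere
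\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:bdd}]
Take $N\ge1$ and $B=\Phi(R_D)$. Note that $\sG\asymp a(1)+\int_R^Bh(r)\,dr$.

(i) Let $r\le B$. By \eqref{e:Qsimple} and \eqref{e:QG},
\[
rw(t)\le\sum_{n=1}^NQ_n(r,t)\lesssim G(5r)\lesssim rG(5B)\lesssim re_\lambda(t).
\]
The third inequality follows from Lemma \ref{l:basic}(iii) if $5r\le B$, and from monotonicity otherwise. In particular $w\lesssim e_\lambda$, and Theorem \ref{t:bdd} gives both bounds. They show that the condition $e_\lambda\lesssim w$ is sufficient. For necessity, choose $x,y$ with $l\ge R_D/2$. Then $\sG\asymp a(1)$ and $p(t,x,y)\gtrsim e_\lambda(t)a(1)$.

(ii) If $w(t_f)=0$, then $\sI(B)=0$ for $t>Nt_f+\sigma(B)$. The left side of \eqref{e:cramer} increases continuously from $0$ to $\infty$, so $\theta_\lambda$ exists and Lemma \ref{l:cramer} applies.
\end{proof}

\subsection{The toy models}

\begin{proof}[Proof of Theorems \ref{t:toy} and \ref{t:exp}]
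Both models satisfy ${\bf HK}_J$ if $\alpha<2$ and ${\bf HK}_D$ if $\alpha=2$, with $\Phi(l)=l^\alpha$, $V(x,l)=l^d$ and $k=1$. In {\bf (A)} we have $\gamma=\lambda=0$. In {\bf (B)} we have $\gamma=1/2$, and $\lambda$ is the first eigenvalue; see \cite{CKS,Da,Zh} and the summary in \cite[Section 1]{CKSV}. The estimate in Theorem \ref{t:toy} is thus a case of Theorem \ref{t:main}(i). Its last assertion is proved in Example \ref{x:cut}.

Now assume {\bf (Exp.)}. We have $e_\lambda(t)=\lambda\int_0^\infty e^{-\lambda r}G(r)\,dr$ and $G(r)\ge1-e^{-rw(t)}$. So Lemma \ref{l:heavy} gives $e_\lambda\asymp w$ on $[1,\infty)$ if $\lambda>\lambda_c$. If $0<\lambda<\lambda_c$, then \eqref{e:cramer} has a solution $\theta_\lambda<\theta_*$, and Lemma \ref{l:cramer} gives $e_\lambda(t)\asymp e^{-\theta_\lambda t}$.

Let $N=\lfloor\kappa\rfloor\vee1$. Put $B=1$ in {\bf (A)} and $B=R_D^\alpha$ in {\bf (B)}. For large $t$ we have $\tau\asymp t$. In {\bf (A)}, by \eqref{e:Qsimple} and $Q_n\le1$, the range $1<r<\tau$ contributes at most a constant multiple of $tw(t/(3N))+t^{-d/\alpha}\lesssim t^{-d/\alpha}$ to $\sI(\tau)$.

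By Theorems \ref{t:main}(i) and \ref{t:bdd}, it remains to replace $\Sigma$ by $\Omega$ in $\int_{R\wedge B}^B\Sigma(r,t)h(r)\,dr/r$. If $\lambda_c<\infty$, this is Lemma \ref{l:exp}(i). If $\lambda_c=\infty$, Lemma \ref{l:exp}(ii) allows the replacement for $r\le t^{-A}$. It also gives
\[
\int_{t^{-A}}^B\big(\Sigma(r,t)+\Omega(r,t)\big)h(r)\frac{dr}r\lesssim h(1)\,t^{A\kappa}e^{-\theta't}.
\]
In {\bf (A)} this is $O(t^{-d/\alpha})$ for any $\theta'\in(0,\theta_*)$. In {\bf (B)} it is $O(a(1)e_\lambda(t))$ if we choose $\theta'\in(\theta_\lambda,\theta_*)$. In both cases it is absorbed by the first term of the estimate.
\end{proof}

\section{Examples}

\begin{example}\label{x:cut}
Consider model {\bf (A)} with $w(s)=s^{-b}\1_{(0,1)}(s)$, $0<b<1$. This is a Caputo kernel whose memory is cut off at time $1$. Because it jumps at $1$, it is not among the truncated kernels of \cite{CK}. Let $t=m+u$ with $m\in\N$ and $0<u\le1$. We claim that for $|x-y|^\alpha\le\tau(t)$,
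\begin{equation}\label{e:cut}
p(t,x,y)\asymp1+\int_{|x-y|^\alpha\wedge1}^1r^{m-1-d/\alpha}\Big(1\wedge\frac r{u^b}\Big)dr,
\end{equation}
with constants depending only on $m,b,d,\alpha$.

Use Theorem \ref{t:main}(i) with $N\ge(m+1)\vee\lfloor d/\alpha\rfloor$. Times $r\ge\tau(1/4)$ contribute $O(1)$ to both sides, so let $r<\tau(1/4)$. Requiring $m$ summands to equal $1$ and one more to be at least $u$ gives $Q_{m+1}(r,t)\gtrsim r^m(1\wedge ru^{-b})$. Conversely, all summands are at most $1$. So on the event defining $Q_n$, at least $m$ of them exceed $1/(2n)$, and $Q_n\lesssim r^m$. If also $r\le\tau(u/2)\asymp u^b$, then a further summand exceeds $u/(3n)$, and $Q_n\lesssim r^{m+1}u^{-b}$. This proves \eqref{e:cut}.

Now let $d\ge\alpha$ and $n_0=\lfloor d/\alpha\rfloor$. For $t\le1$ we have $Q_1(r,t)\ge r$ when $r<\tau(t)$, so $p(t,x,x)=\infty$. Together with \eqref{e:cut}, this shows that $p(t,x,x)<\infty$ if and only if $t>n_0$. For $0<u\le1$,
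\[
p(n_0+u,x,x)\asymp\begin{cases}u^{-b(d/\alpha-n_0)},&d/\alpha\notin\N,\\ \log(2/u),&d/\alpha\in\N.\end{cases}
\]
Finally, let $t=n_0-1/2$. Then $Q_n(r,t)=0$ whenever $n<n_0$ and $r<\tau(1/2)$. So at $x=y$ all terms in Theorem \ref{t:toy} except the last are finite, although $p(t,x,x)=\infty$. Hence the last term cannot be omitted.
\end{example}

\begin{example}\label{x:gauss}
Let $w(s)=s^{-1/2}e^{-s^2}$ and $\sL=\Delta$ on $\R^d$ with $d\ge7$. For large $t$, choose $x,y$ with $|x-y|^{2-d}=e^{t^2}$. The right side of \eqref{e:onejump} is then comparable to $t^{-1/2}$. But the term $n=2$ in Theorem \ref{t:exp}(i) gives
\[
p(t,x,y)\gtrsim e^{-t^2/2}|x-y|^{4-d}=\exp\Big(\frac{d-6}{2(d-2)}\,t^2\Big).
\]
So \eqref{e:onejump} can fail even when $w$ is smooth and strictly positive.
\end{example}

\begin{example}\label{x:temp}
Consider model {\bf (B)} with the tempered stable exponent $\phi(z)=(z+\theta)^b-\theta^b$, $0<b<1$. Here $w(s)\asymp s^{-b}(1+s)^{-1}e^{-\theta s}$, so {\bf (Exp.)} holds with $\beta=1$, $\eta=-1-b$ and $\lambda_c=\theta^b$. For large $t$, Theorem \ref{t:exp}(ii) gives
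\[
p(t,x,y)\asymp e_\lambda(t)\,\delta_D(x)^{\alpha/2}\delta_D(y)^{\alpha/2}+t^{-1-b}e^{-\theta t}\int_{|x-y|^\alpha}^{R_D^\alpha}h(r,x,y)\,dr,
\]
where
\[
e_\lambda(t)\asymp\begin{cases}\exp\big(-\theta t+(\theta^b-\lambda)^{1/b}t\big),&\lambda<\theta^b,\\ t^{b-1}e^{-\theta t},&\lambda=\theta^b,\\ t^{-1-b}e^{-\theta t},&\lambda>\theta^b.\end{cases}
\]
The first and third cases are part of Theorem \ref{t:exp}(ii). In the second, \eqref{e:el} is the Laplace transform of $w$ multiplied by $(z+\theta)^{-b}$. Hence $e_\lambda(t)=\Gamma(b)^{-1}\int_0^tw(t-s)s^{b-1}e^{-\theta s}\,ds$, and splitting the integral at $t/2$ gives the claim.
\end{example}

\begin{thebibliography}{99}

\bibitem{AHLT} S. Asmussen, E. Hashorva, P. J. Laub and T. Taimre, Tail asymptotics of light-tailed Weibull-like sums. {\it Probab. Math. Statist.} {\bf 37} (2017). arXiv:1712.04070.

\bibitem{BD} J. Bertoin and R. A. Doney, Cram\'er's estimate for L\'evy processes. {\it Statist. Probab. Lett.} {\bf 21} (1994), 363--365.

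\bibitem{BJK} I. Bio\v{c}i\'c, S. Jin and K. Kobayashi, Sharp estimates for incremental moments of inverse subordinators and approximation errors for time-changed stochastic differential equations. arXiv:2611.33075.

\bibitem{Ch} Z.-Q. Chen, Time fractional equations and probabilistic representation. {\it Chaos Solitons Fractals} {\bf 102} (2017), 168--174.

\bibitem{CKKW} Z.-Q. Chen, P. Kim, T. Kumagai and J. Wang, Heat kernel estimates for time fractional equations. {\it Forum Math.} {\bf 30} (2018), 1163--1192.

\bibitem{CKKW2} Z.-Q. Chen, P. Kim, T. Kumagai and J. Wang, Time fractional Poisson equations: representations and estimates. {\it J. Funct. Anal.} {\bf 278} (2020). arXiv:1812.04902.

\bibitem{CKS} Z.-Q. Chen, P. Kim and R. Song, Heat kernel estimates for the Dirichlet fractional Laplacian. {\it J. Eur. Math. Soc.} {\bf 12} (2010), 1307--1329.

\bibitem{CK} S. Cho and P. Kim, Estimates on the tail probabilities of subordinators and applications to general time fractional equations. {\it Stochastic Process. Appl.} {\bf 130} (2020). arXiv:1905.00341.

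\bibitem{CK2} S. Cho and P. Kim, Estimates on transition densities of subordinators with jumping density decaying in mixed polynomial orders. {\it Stochastic Process. Appl.} {\bf 139} (2021). arXiv:1912.10565.

\bibitem{CKSV} S. Cho, P. Kim, R. Song and Z. Vondra\v{c}ek, Heat kernel estimates for subordinate Markov processes and their applications. {\it J. Differential Equations} {\bf 316} (2022). arXiv:2103.10152.

\bibitem{Da} E. B. Davies, The equivalence of certain heat kernel and Green function bounds. {\it J. Funct. Anal.} {\bf 71} (1987), 88--103.

\bibitem{FK} T. S. Ferguson and M. J. Klass, A representation of independent increment processes without Gaussian components. {\it Ann. Math. Statist.} {\bf 43} (1972), 1634--1643.

\bibitem{HK} M. G. Hahn and M. J. Klass, Approximation of partial sums of arbitrary i.i.d.\ random variables and the precision of the usual exponential upper bound. {\it Ann. Probab.} {\bf 25} (1997), 1451--1470.

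\bibitem{HM} P. Hitczenko and S. Montgomery-Smith, Measuring the magnitude of sums of independent random variables. {\it Ann. Probab.} {\bf 29} (2001), 447--466.

\bibitem{JP} N. C. Jain and W. E. Pruitt, Lower tail probability estimates for subordinators and nondecreasing random walks. {\it Ann. Probab.} {\bf 15} (1987), 75--101.

\bibitem{KM} P. Kevei and D. M. Mason, The limit distribution of ratios of jumps and sums of jumps of subordinators. arXiv:1407.3142.

\bibitem{Mi} A. Mimica, Heat kernel estimates for subordinate Brownian motions. {\it Proc. Lond. Math. Soc.} {\bf 113} (2016), 627--648.

\bibitem{Ve} V. Vergara, Global two-sided estimates for time-fractional diffusion kernels on hyperbolic space. arXiv:2611.09890.

\bibitem{WX} H. Wu and W. Xu, Uniform local asymptotics for L\'evy processes with subexponential jumps. arXiv:2608.11637.

\bibitem{Zh} Q. S. Zhang, The boundary behavior of heat kernels of Dirichlet Laplacians. {\it J. Differential Equations} {\bf 182} (2002), 416--430.

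\end{thebibliography}

\end{document}
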